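\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Upper tail of the chromatic number]{Upper tail behavior and resilience of the chromatic number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\cG(n,p)$ with $np\to\infty$ and $p$ bounded away from $1$, and let $\chi_0$ be the first order value of its chromatic number. We determine the upper tail of $\chi(G)$ up to a factor $1+o(1)$: for every fixed $\delta>0$ and every $k\ge(1+\delta)\chi_0$, the probability that $\chi(G)\ge k$ is asymptotic to the expected number of $k$-cliques. We deduce a structure theorem: conditioned on this event, $G$ is close in total variation to the planted clique model. The proof also shows that adding an arbitrary graph of maximum degree $o(\chi_0)$ does not change $\chi(G)$ to first order. This settles the local resilience conjecture arising from the work of Sudakov--Vu and Alon--Sudakov, at all densities. We also find the global resilience with its sharp constant.
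\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The typical chromatic number of a random graph has been known for more than three decades. Much less is known about how it becomes atypically large. We begin with the setting and the results, and discuss the literature in Section \ref{review}.

Let $G=\cG(n,p)$ be the Erd\H{o}s--R\'enyi graph on a vertex set $V$. We always assume that $d:=np\to\infty$ and that $p\le p_0$ for a constant $p_0<1$. Put
\[
b=\frac1{1-p},\qquad s=\frac{2\log d}{\log b},\qquad \chi_0=\frac ns .
\]
Since $p\le\log b\le p/(1-p_0)$, we have
\begin{equation}\label{sizes}
2(1-p_0)\log d\le ps\le 2\log d,\qquad \chi_0=\Theta(d/\log d).
\end{equation}
By theorems of Bollob\'as \cite{Bol} and \L uczak \cite{Luc}, $\chi(G)=(1+o(1))\chi_0$ with high probability (w.h.p.).

There are two plausible reasons for $\chi(G)$ to exceed $\chi_0$ by one percent. The whole graph may be slightly harder to color than usual, or a small part of it may be very dense. We decide between them, both when the excess arises by chance and when an adversary creates it by adding edges.

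\subsection{Main results}
Throughout, $\delta>0$ is fixed and, unless stated otherwise, $k=k(n)$ is an integer with
\begin{equation}\label{krange}
(1+\delta)\chi_0\le k\le n.
\end{equation}

\begin{theorem}\label{thm:tail}
Under \eqref{krange},
\[
\P(\chi(G)\ge k)=(1+o(1))\binom nk p^{\binom k2}.
\]
\end{theorem}

For instance, the chromatic number of $\cG(n,1/2)$ is at least $1+\delta$ times its typical value with probability $2^{-((1+\delta)^2+o(1))n^2/(8\log_2^2n)}$. Theorem \ref{thm:tail} is precise enough to identify the conditional law.

\begin{theorem}[Structure theorem]\label{thm:structure}
Assume \eqref{krange}. Conditioned on $\chi(G)\ge k$, w.h.p.\ $G$ has exactly one clique of size $k$ and $\chi(G)=k$. Moreover, the conditional law is at total variation distance $o(1)$ from the law of $\cG(n,p)$ with a clique added on a uniformly random $k$-set.
\end{theorem}

In the last result, the added graph may be chosen after seeing $G$. We write $\Delta(H)$ for the maximum degree of $H$.

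\begin{theorem}[Resilience]\label{thm:res}
\leavevmode
\begin{enumerate}
\item There is $C=C(\delta,p_0)$ such that w.h.p.\ every graph $H$ on $V$ satisfies
\[
\chi(G\cup H)\le\max\{(1+\delta)\chi_0,\ C\Delta(H)\}.
\]
\item Under \eqref{krange}, w.h.p.\ the least number of edges whose addition to $G$ makes the chromatic number at least $k$ is $(1+o(1))(1-p)\binom k2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Taking $H$ to be a clique shows that the first part is optimal apart from the value of $C$, which we do not determine. We also keep $\delta$ fixed. Theorem \ref{thm:tail} must fail when $k$ is close enough to the median of $\chi(G)$, and we do not locate this transition.
\end{remark}

\subsection{Previous work}\label{review}
The fluctuations of $\chi(G)$ have been studied extensively; see for example \cite{SS,AK,AN,Hec}. For deviations by a constant factor, the martingale bound of Shamir and Spencer \cite{SS} gives $\exp(-\Omega(\chi_0^2/n))$. In dense graphs one does better by bounding the probability that a large set contains no large independent set \cite{Bol,KSVW}. For constant $p$ this gives $\exp(-n^2/(\log n)^{O(1)})$. To our knowledge, even the logarithm of the probability in Theorem \ref{thm:tail} had not been determined asymptotically for $k=\Theta(\chi_0)$.

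Upper tails of subgraph counts are much better understood \cite{CD,HMS,CHMS}. Our starting point is the work of Ganguly, Hiesmayr and Nam \cite{GHN} on triangles in $\cG(n,d/n)$ with $d$ fixed; see also \cite{CHH,BRC}. They showed that many triangles arise either disjointly or from an almost complete subgraph, and found where one mechanism gives way to the other.

The resilience of the chromatic number was first studied by Sudakov and Vu \cite{SV}. The best bounds we know of are due to Alon and Sudakov \cite{AS}, and hold for $n^{-1/3+\e}\le p\le1/2$. They proved that w.h.p.\ $\chi(G\cup H)\le(1+\delta)\chi_0$ whenever $H$ has at most $c\chi_0^2$ edges or $\Delta(H)\le c\chi_0/\log\log n$, for a small constant $c=c(\delta)$. The conjecture that the right order for the maximum degree is $\chi_0$ comes from these two papers. Theorem \ref{thm:res} removes the factor $\log\log n$, finds the constant in the edge version, and extends both statements to all $p\gg1/n$.

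\subsection{Idea of proof}
We follow the scheme by which \cite{GHN} treats the clique mechanism. The tail event forces a witness subgraph, and a deterministic inequality shows that the witness has many more edges than vertices. Passing to a dense core makes the union bound over witnesses cheap. A stability theorem then says that the cheapest witnesses are close to cliques. For us the witness is a $k$-critical subgraph, the excess of edges comes from its minimum degree, and stability comes from a theorem of Gallai.

The new difficulty is that a witness for $k$ triangles has at most $3k$ vertices, whereas a $k$-critical subgraph may occupy most of $V$. We exclude large witnesses in three steps.

First, an event of probability $e^{-q}$ contains a graph that is covered by a typical sample of a slightly denser random graph together with $O(q)$ extra edges. This is a one-sided concentration inequality of the type found by Talagrand \cite{Tal}, and we prove it by Marton's coupling \cite{Mar}. It turns the tail problem into a resilience problem.

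Second, we show that added edges cannot destroy all large independent sets. As in \cite{AS}, we look for an independent set of $G$ containing few added edges. To reach all densities we plant one, and show that no graph chosen as a function of $G$ can find many disjoint pairs in it. Planting is used in this way in \cite{AC}, and deducing non-recoverability from a second moment bound is familiar from community detection \cite{BMNN}. Boosting a weak second moment bound by concentration is an idea of Frieze \cite{Fri}.

Third, we color. If independent sets are removed greedily, the added graph may keep its degrees as the uncolored set shrinks, which is what costs $\log\log n$ in \cite{AS}. A weighted form of the second step provides random independent sets that cover almost all vertices evenly. A semi-random procedure in the spirit of \cite{Rod} then halves the uncolored set and the degrees together. The procedure works with lists, so it extends a coloring of the dense core without any new color. This is why we obtain the probability itself and not just its logarithm.

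\subsection{Organization of paper}
Section \ref{sec:lower} gives the lower bound, and Section \ref{sec:graph} contains two deterministic lemmas. Small witnesses are counted in Section \ref{sec:rare}. Sections \ref{sec:ind} and \ref{sec:ext} carry out the three steps above. The theorems are proved in Sections \ref{sec:tail} and \ref{sec:last}.

We write $e(F)$ for the number of edges of $F$, $\nu(F)$ for the size of its largest matching, and $F\setminus F'$ for the graph of edges of $F$ not in $F'$. All constants may depend on $p_0$, and $n$ is always large. We assume without loss of generality that $\delta\le1$.

\section{Lower bound}\label{sec:lower}

Let $N$ be the number of $k$-cliques in $G$, and let $\mu_k=\E N=\binom nkp^{\binom k2}$. Note that
\begin{equation}\label{tiny}
n^4p^{(k-1)/2}\to0.
\end{equation}
For $p\le n^{-1/2}$ this holds because $k\to\infty$. Otherwise it holds because $k\ge n^{1/3}$ and $p\le p_0$.

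\begin{lemma}\label{lem:lower}
$\P(N=1)=(1+o(1))\mu_k$.
\end{lemma}

\begin{proof}
Condition on a given $k$-set being a clique. Another $k$-set with $j\ge1$ vertices outside it needs $\binom k2-\binom{k-j}2\ge j(k-1)/2$ further edges, and there are at most $n^{2j}$ such sets. So a second clique appears with probability at most $\sum_{j\ge1}(n^2p^{(k-1)/2})^j=o(1)$. Now sum over the first set.
\end{proof}

\section{Graph theoretic results}\label{sec:graph}

A graph is \emph{$k$-critical} if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colorable. Every graph with chromatic number at least $k$ contains one, and its minimum degree is at least $k-1$. Gallai \cite{Gal} proved that a $k$-critical graph with connected complement has at least $2k-1$ vertices. We use the following standard consequence.

\begin{lemma}\label{lem:gallai}
In a $k$-critical graph with $k+j$ vertices, all non-adjacent pairs lie inside a set of at most $3j$ vertices.
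\end{lemma}

\begin{proof}
The graph is the join of the subgraphs $F_i$ induced on the components of its complement. Say $F_i$ has $n_i$ vertices and chromatic number $k_i$. Then $\sum k_i=k$, each $F_i$ is $k_i$-critical, and $\sum(n_i-k_i)=j$. If $n_i\ge2$, then $k_i\ge2$, so $n_i\ge2k_i-1\ge3k_i/2$. Hence $n_i\le3(n_i-k_i)$ for these $i$.
\end{proof}

The second lemma is needed only when $p$ does not tend to $0$. It uses regularity for counting, as in \cite{EFR}.

\begin{lemma}\label{lem:template}
For every $\xi\in(0,1)$ there is $M$ with the following property. On any set $X$ of size $m\ge M$ there is a family of at most $M^m$ graphs such that, for every graph $F$ on $X$, some member $T$ satisfies
\[
e(T\setminus F)\le\xi m^2,\qquad \chi(T)\ge\chi(F)-\xi m.
\]
\end{lemma}

\begin{proof}
Let $r=\lceil2/\xi\rceil$. By the embedding lemma \cite{KS}, there is $\zeta\in(0,\xi/10)$ for which the following holds. If at most $r$ sets are pairwise $\zeta$-regular with densities at least $\xi/2$, then any subsets of relative sizes at least $\xi/4$ contain a clique with one vertex in each.

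Apply Szemer\'edi's regularity lemma to the complement of $F$. We get an exceptional set of size at most $\zeta m$ and $q$ clusters of equal size, where $1/\zeta\le q\le q_0(\zeta)$, with at most $\zeta q^2$ irregular pairs. Call a pair of clusters \emph{good} if it is regular and has density at least $\xi/2$ in the complement. Let $T$ consist of all pairs of vertices except those across a good pair. There are $e^{O(m)}$ possibilities for $T$, and $e(T\setminus F)\le(3\zeta+\xi/4)m^2\le\xi m^2$.

Take an optimal coloring of $T$, delete the exceptional set, and cut the classes into at most $\chi(T)+m/r$ pieces of size at most $r$. A piece meets each cluster at most once, and the clusters it meets are pairwise good.

We color $F$ with one color per piece, in turn. Among the clusters met by the current piece, consider those in which at least a $\xi/4$ fraction is still uncolored. By the choice of $\zeta$, we can color an independent set of $F$ consisting of one uncolored vertex from each. The number of pieces meeting a cluster equals its size, so in the end less than a $\xi/4$ fraction of every cluster is uncolored. Giving the remaining vertices their own colors, we get $\chi(F)\le\chi(T)+m/r+(\zeta+\xi/4)m\le\chi(T)+\xi m$.
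\end{proof}

\section{Rarity of small critical graphs}\label{sec:rare}

\begin{proposition}\label{prop:small}
The probability that $G$ contains a $k$-critical graph with more than $k$ and at most $9k/8$ vertices is $o(\mu_k)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gallai}, for some $1\le j\le k/8$ there is a $(k+j)$-set in which all pairs are edges, except possibly those inside a $3j$-subset. The two sets can be chosen in at most $\binom nkn^{4j}$ ways. The number of edges required is
\[
\binom{k+j}2-\binom{3j}2\ge\binom k2+jk-4j^2\ge\binom k2+\frac{jk}2.
\]
So the probability is at most $\mu_k\sum_{j\ge1}(n^4p^{k/2})^j$, and \eqref{tiny} applies.
\end{proof}

Next we record that the cost of locating a dense set is negligible compared with the cost of its edges.

\begin{lemma}\label{lem:edges}
Let $1\le y\le n$ and $x\ge\max\{4py,\sqrt d\}$, and put $u=2x/(epy)>2$. The probability that some $y$-set spans at least $xy$ edges is at most $u^{-(1-o(1))xy}$, uniformly in $x$ and $y$. In particular, w.h.p.
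\begin{equation}\label{sparse}
e(G[Y])\le|Y|\max\{4p|Y|,\sqrt d\}\qquad\text{for all }Y\subseteq V.
\end{equation}
\end{lemma}

\begin{proof}
The union bound and the binomial tail bound give $(en/y)^yu^{-xy}$. Moreover $en/y=e^2du/(2x)\le u^{1+\log_2d}$, and $\log d=o(x)$. Summing over $y$ gives \eqref{sparse}.
\end{proof}

\begin{lemma}\label{lem:E}
Suppose that $p\to0$, and fix $\eta>0$. Let $\cE$ be the event that some set $Y$ with $|Y|\le k/\sqrt p$ spans at least $\max\{0.55k^2,\eta k|Y|/2\}$ edges. Then $\P(\cE)\le p^{0.54k^2}$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:edges} applies for each $y\le k/\sqrt p$, with $x\ge\eta k/2$. If $y\le6k/\eta$, then $u=\Omega(1/p)$ and the bound is $p^{(0.55-o(1))k^2}$. For larger $y$ we have $u\ge p^{-1/3}$, so the bound is at most $p^{\eta ky/7}$. The terms of the second kind sum to at most $2p^{6k^2/7}$.
\end{proof}

\section{Independent sets that survive added edges}\label{sec:ind}

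For a finite set $\Omega$, let $\P_p$ be the law of a random subset containing each element independently with probability $p$.

\begin{lemma}\label{lem:couple}
Let $0<p<p'<1$, and let $\cA,\cB$ be nonempty families of subsets of $\Omega$. Then there are $F\in\cB$ and $F'\in\cA$ with
\[
|F\setminus F'|\,\log\frac{p'}p\le\log\frac1{\P_p(\cB)\,\P_{p'}(\cA)}.
\]
\end{lemma}

\begin{proof}
Generate $F\sim\P_p(\cdot\mid\cB)$ and $F'\sim\P_{p'}(\cdot\mid\cA)$ one element at a time. Let $x_i$ and $y_i$ be the probabilities that they contain the $i$th element, each given its own past. Using a common uniform variable at each step, we get $\E|F\setminus F'|=\sum_i\E(x_i-y_i)_+$.

Let $I_p(x)\ge0$ be the relative entropy of Bernoulli$(x)$ with respect to Bernoulli$(p)$. For every real $z$ we have $I_p(x)\ge zx-p(e^z-1)$. Using this with $z=\log(p'/p)$ for $I_p$ and with $z=-\log(p'/p)$ for $I_{p'}$ gives
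\[
I_p(x)+I_{p'}(y)\ge(x-y)_+\log(p'/p).
\]
By the chain rule, $\sum_i\E I_p(x_i)=-\log\P_p(\cB)$ and $\sum_i\E I_{p'}(y_i)=-\log\P_{p'}(\cA)$. So the claimed inequality holds in expectation.
\end{proof}

We will take $p'=(1+\theta)p$, with $\theta>0$ a constant small enough that $p'\le(1+p_0)/2$. Then $p'$ satisfies our standing assumptions, with $(1+p_0)/2$ in place of $p_0$. Its parameters $b',s',\chi_0'$ satisfy
\begin{equation}\label{theta}
\frac{\chi_0'}{\chi_0}=\frac s{s'}\le\frac{\log b'}{\log b}\le1+\frac{2\theta}{1-p_0}.
\end{equation}

\subsection{The planted model}
Let $W$ be a set of $m$ vertices. Under the \emph{planted law} $\mathbf P$, the set $S$ is a uniformly random $\sigma$-subset of $W$, and $G$ is a random graph of density $p$ on $W$ conditioned on $S$ being independent.

\begin{lemma}\label{lem:planted}
There is $C_*=C_*(p_0)\ge1$ such that the following holds for every fixed $\e\in(0,1)$. Let $t=\lceil2/p\rceil$, $n/(\log d)^{10}\le m\le n$ and $t\le\sigma\le(1-\e)s$.
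\begin{enumerate}
\item Every family $\cA$ of graphs on $W$ satisfies $\P_p(\cA)\ge e^{-t}\,\mathbf P(G\in\cA)^2$.
\item If $H_G$ is a graph on $W$ that is determined by $G$ and always has at most $h$ edges, then
\[
\mathbf E\,\nu(H_G[S])\le C_*\frac{h\sigma^2}{m^2}+\sigma d^{-\e/3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Put $\lambda=\sigma^2/m$ and
\[
Q=\sum_{j=0}^\sigma\frac{\lambda^j}{j!}\,b^{tj+j^2/2}.
\]
We claim that
\begin{equation}\label{Q}
\log Q\le t\,d^{-\e/2}.
\end{equation}
We have $b^t=O(1)$, and \eqref{sizes} shows that both $\lambda/t$ and $\sigma/m$ are at most $(\log d)^{O(1)}/d$. The terms with $j\le t$ sum to at most $\exp(\lambda b^{2t})$. For $t<j\le\sigma$, the $j$th term is at most $g(j)^j$, where $g(j)=e\lambda b^{t+j/2}/j$. The function $g$ is log-convex, with
\[
g(t)=O(\lambda/t),\qquad g(\sigma)=O(b^{\sigma/2}\sigma/m)=O(d^{1-\e}\sigma/m).
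\]
So $g\le d^{-\e/2}$ on $[t,\sigma]$, and these terms sum to at most $d^{-\e/2}$. Thus $\log Q\le O(\lambda)+d^{-\e/2}$, which gives \eqref{Q} since $t\ge2$.

\smallskip\noindent
\textbf{Step 2.} Let $Z_i$ be the number of independent $i$-sets of $G$, and let $z_i=\binom mib^{-\binom i2}$ be its mean under $\P_p$. The planted law of $G$ has density $Z_\sigma/z_\sigma$. The second moment of this density is $\E\, b^{\binom J2}$, where $J$ is the size of the intersection of two independent uniform $\sigma$-sets. As $\P(J=j)\le\lambda^j/j!$, this is at most $Q\le e^t$. The Cauchy--Schwarz inequality gives (1).

\smallskip\noindent
\textbf{Step 3.} Let $S_0$ be a uniformly random $t$-subset of $S$. Let $\Lambda(G,S_0)$ be the number of independent $\sigma$-sets containing $S_0$, divided by $\binom{m-t}{\sigma-t}b^{\binom t2-\binom\sigma2}$. Summing over $S$ shows that the joint law of $(G,S_0)$ is
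\begin{equation}\label{joint}
\mathbf P(G,S_0)=\P_p(G)\,\Lambda(G,S_0)/z_t.
\end{equation}
Also $\mathbf E\Lambda=\E\, b^{tJ'+\binom{J'}2}$, where $J'$ is the size of the intersection of two independent uniform $(\sigma-t)$-subsets of an $(m-t)$-set. Again $\P(J'=j)\le\lambda^j/j!$, so $\mathbf E\Lambda\le Q$.

Write $\nu_0=\nu(H_G[S_0])$. The graph $H_G[S_0]$ has at least $2^{\nu_0}$ matchings, counting the empty one. On the other hand, $H_G$ has at most $h^j/j!$ matchings of size $j$, and each lies in at most $Z_{t-2j}$ independent $t$-sets. Since $\Lambda$ vanishes unless $S_0$ is independent, \eqref{joint} gives
\[
\mathbf E\frac{2^{\nu_0}}\Lambda\le\sum_{j\le t/2}\frac{h^j}{j!}\,\frac{z_{t-2j}}{z_t}\le\exp\Big(\frac{4b^{2t}ht^2}{m^2}\Big).
\]
Here we used $z_{i-1}/z_i=ib^{i-1}/(m-i+1)\le2tb^t/m$ for $i\le t$. Applying Jensen's inequality to $\log(2^{\nu_0}/\Lambda)$ and to $\log\Lambda$, we obtain
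\[
(\log2)\,\mathbf E\nu_0\le\frac{4b^{2t}ht^2}{m^2}+\log Q.
\]
Given $G$ and $S$, each edge of a fixed largest matching of $H_G[S]$ lies in $S_0$ with probability at least $t^2/(2\sigma^2)$. Hence $\mathbf E\,\nu(H_G[S])\le2(\sigma/t)^2\,\mathbf E\nu_0$. Now (2) follows from \eqref{Q} and $\sigma/t\le\log d$.
\end{proof}

\subsection{Back to the random graph}
From now on let $L=\lceil(\log d)^3\rceil$. For a weight function $w$, write $w(U)=\sum_{v\in U}w(v)$.

\begin{proposition}\label{prop:weighted}
There is $C_0=C_0(p_0)\ge1$ such that, for every fixed $\e\in(0,1)$, w.h.p.\ the following holds. Let $W\subseteq V$ have size $m\ge n/L^3$, and let $\sigma$ be an integer with $3/p\le\sigma\le(1-\e)s$. For every $w:W\to[0,1]$ and every graph $H$ on $W$, there is an independent set $I$ of $G[W]\cup H$ with
\[
w(I)\ge\frac\sigma m\Big(1-\frac{C_0\sigma\Delta(H)}m\Big)w(W)-\frac\sigma{L^2}.
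\]
\end{proposition}

\begin{proof}
By \eqref{theta}, we can choose $\theta$ so that $(1-\e)s\le(1-\e/2)s'$. We use the planted law at density $p'$, and take $C_0=2C_*$ with $C_*=C_*((1+p_0)/2)$.

Fix $W$, $\sigma$, an integer $0\le D\le m/(C_0\sigma)$, and a function $w$ whose values are multiples of $L^{-3}$. Put
\[
y=\frac\sigma m\Big(1-\frac{C_0\sigma D}m\Big)w(W),\qquad h=\frac{m^2}{\sigma L^3}\ge\frac{n\chi_0}{L^9}\ge n\sqrt d.
\]
Call a graph on $W$ \emph{admissible} if it is the union of a graph of maximum degree at most $D$ and a graph with at most $h$ edges. Define
\[
Y(G)=\min_{H\text{ admissible}}\ \max\{w(I):I\text{ is independent in }G\cup H,\ |I|\le\sigma\},
\]
and choose a minimizer $H_G$ for each $G$.

In the planted model, let $B$ be the vertex set of a maximal matching of $H_G[S]$. Then $S\setminus B$ is independent in $G\cup H_G$, so $Y\ge w(S)-w(B)$. For $x\in[0,1]$, let $W_x=\{w>x\}$, and let $H_{G,x}$ consist of the edges of $H_G$ meeting $W_x$. This graph has at most $D|W_x|+h$ edges, and $|B\cap W_x|\le2\nu(H_{G,x}[S])$. Integrating Lemma \ref{lem:planted}(2) over $x$ gives
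\[
\mathbf EY\ge\frac\sigma mw(W)-C_0\frac{\sigma^2}{m^2}\big(Dw(W)+h\big)-2\sigma d^{-\e/6}\ge y-(C_0+1)\frac\sigma{L^3}.
\]
As $0\le Y\le\sigma$, we have $\mathbf P(Y\ge\mathbf EY-\sigma/L^3)\ge L^{-3}$. By Lemma \ref{lem:planted}(1), the family $\cA=\{Y\ge y-\sigma/(2L^2)\}$ therefore has $\P_{p'}(\cA)\ge e^{-n}$.

Let $\cB$ be the family of graphs $F$ on $W$ such that, for some $H$ with $\Delta(H)\le D$, every independent set of $F\cup H$ has weight less than $y-\sigma/(2L^2)$. If $F\in\cB$ and $F'\in\cA$, then $e(F\setminus F')>h$, since otherwise $H\cup(F\setminus F')$ would be admissible and contradict $F'\in\cA$. Lemma \ref{lem:couple} now gives
\[
\P_p(\cB)\le e^n(1+\theta)^{-n\sqrt d}.
\]

There are at most $n^2(L^3+2)^n$ choices of $(W,w,\sigma,D)$, so w.h.p.\ none of these events occurs. Rounding a general $w$ down to multiples of $L^{-3}$ decreases $y$ by at most $\sigma/L^3$. Finally, if $\Delta(H)>m/(C_0\sigma)$, then $I=\emptyset$ works.
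\end{proof}

\begin{corollary}\label{cor:large}
For all $\e,a\in(0,1)$ there is $\gamma>0$ such that w.h.p.\ the following holds. If $|W|\ge an$ and $H$ is a graph on $W$ with $e(H)\le\gamma n\chi_0$, then $G[W]\cup H$ has an independent set of size at least $(1-\e)s$.
\end{corollary}

\begin{proof}
Delete the at most $an/2$ vertices of $H$-degree above $4\gamma\chi_0/a$. Apply Proposition \ref{prop:weighted} to the rest, with $w=1$ and $\sigma=\lfloor(1-\e/2)s\rfloor$. The quantity $C_0\sigma\Delta/m$ is at most $8C_0\gamma/a^2$, which is at most $\e/4$ for small $\gamma$.
\end{proof}

\section{Extending colorings from a core}\label{sec:ext}

\subsection{Coloring from lists}
The next proposition loses a constant factor but no logarithm. We will use it on the vertices left over by a greedy coloring.

\begin{proposition}\label{prop:list}
There is $C_1=C_1(p_0)\ge34$ such that w.h.p.\ the following holds. Let $D\ge\chi_0/\log d$, let $U\subseteq V$ have size at most $sD$, and let $H$ be a graph on $U$ with $\Delta(H)\le D$. Let $R_1,R_2$ be disjoint sets of colors. If every vertex of $U$ has a list containing at least $C_1D$ colors from each of $R_1$ and $R_2$, then $G[U]\cup H$ has a proper coloring from the lists.
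\end{proposition}

\begin{proof}
Fix $G$ satisfying \eqref{sparse} and Proposition \ref{prop:weighted} with $\e=1/2$. All randomness below is auxiliary, and $c$ denotes a positive constant.

If $U^*\subseteq U$ and $p|U^*|\le4D$, then by \eqref{sparse} every subgraph of $(G\cup H)[U^*]$ has average degree at most $33D$. So $U^*$ can be colored greedily from $R_2$. It therefore suffices to color all but $4D/p$ vertices from $R_1$. In particular, we may assume $D\le d$.

Put $i_0=\lceil\log_2\log d\rceil$ and
\[
\rho=\chi_0/L\ge\sqrt d,\qquad m=\lceil2n/L\rceil,\qquad D_i=D/2^i,\qquad r_i=\lceil D_i/\rho\rceil.
\]
For $0\le i<i_0$ we have $D_i/\rho\ge\log d$. Call $(i,j)$ a \emph{slot} if $0\le i<i_0$ and $1\le j\le r_i$. There are at most $4D/\rho=(\log d)^{O(1)}$ slots.

Assign each color of $R_1$ independently to at most one slot, choosing each slot with probability $\rho/(4D)$. By Chernoff's bound, a given vertex receives fewer than $C_1\rho/8$ colors of its list in a given slot with probability at most $e^{-c\rho}$. Fix an assignment for which at most $n/d$ vertices have such a slot, and discard those vertices.

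Let $U_i$ be the set of vertices neither colored nor discarded before round $i$. We maintain
\begin{equation}\label{inv}
|U_i|\le sD_i,\qquad\Delta(H[U_i])\le D_i.
\end{equation}
This holds for $i=0$. Round $i<i_0$ has three steps.

\smallskip\noindent
\textbf{Step 1.} Place the vertices of $U_i$ independently and uniformly into $r_i$ blocks. A block has expected size at most $s\rho=n/L$, and a vertex has on average at most $\rho$ $H$-neighbors in it. By Chernoff's and Markov's inequalities, there is an outcome in which all blocks have size at most $m$, and at most $n/d$ vertices have more than $2\rho$ $H$-neighbors in some block. Discard those vertices.

\smallskip\noindent
\textbf{Step 2.} Consider one block. Enlarge it to a set $W\subseteq V$ of size $m$, keeping only the edges of $H$ inside the block. Take $\sigma=\lfloor s/(2C_0)\rfloor$, so that $\sigma\ge3/p$ and $2C_0\sigma\rho/m\le1/2$. By Proposition \ref{prop:weighted}, for every $w\in[0,1]^W$ with $w(W)=m/L$ there is an independent set of weight at least
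\[
\frac\sigma{2L}-\frac\sigma{L^2}\ge\beta\,w(W),\qquad\text{where}\quad\beta=\frac\sigma{3m}\ge\frac1{13C_0\rho}.
\]
These functions $w$ form a compact convex set. By the minimax theorem, there is a random independent set $I$ with $\E\,w(I)\ge\beta w(W)$ for all of them. Fewer than $m/L$ vertices have $\P(v\in I)<\beta$, since otherwise a multiple of their indicator function would violate this. Discard those that lie in the block.

\smallskip\noindent
\textbf{Step 3.} For each color in slot $(i,j)$, sample an independent copy of the set $I$ of block $j$. Give the color to those uncolored vertices of the block that lie in the copy and have the color in their lists. This is a proper partial coloring. A vertex that has not been discarded stays uncolored with probability at most $(1-\beta)^{C_1\rho/8}\le1/8$, provided $C_1$ is a large multiple of $C_0$. So with probability at least $3/4$, at most $|U_i|/2$ vertices remain.

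For a vertex that has not been discarded, the number of remaining $H$-neighbors is a sum of $r_i$ independent variables with values in $[0,2\rho]$, one for each block. Its mean is at most $D_i/8$. By Hoeffding's inequality, it exceeds $D_i/2$ with probability at most $e^{-cD_i/\rho}\le d^{-c}$. So with probability at least $3/4$, this happens for at most $4nd^{-c}$ vertices. Fix an outcome with both properties and discard those vertices. Then \eqref{inv} holds for $i+1$.

\smallskip
Since $sD\ge n/\log d$, the total number of discarded vertices is at most
\[
\frac{4D}\rho\cdot\frac mL+O(i_0nd^{-c})\le\frac{12sD}L+O(i_0nd^{-c})\le\frac{sD}{\log d}.
\]
Also $|U_{i_0}|\le sD/\log d$. By \eqref{sizes}, at most $2sD/\log d\le4D/p$ vertices are uncolored.
\end{proof}

\begin{lemma}\label{lem:ext}
For all $a,a'\in(0,1)$ there is $\gamma=\gamma(\delta,a,a')>0$ such that w.h.p.\ the following holds for every integer $k\ge(1+\delta)\chi_0$. Put $D=ak/C_1$. Let $H$ be a graph on $W\subseteq V$ with $\Delta(H)\le D$, and let $R_0,R_1,R_2$ be disjoint sets of colors. Suppose that the vertices of $W$ have lists such that:
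\begin{enumerate}
\item[(i)] every list contains at least $ak$ colors from each of $R_1$ and $R_2$;
\item[(ii)] for every $U\subseteq W$ with $|U|>sD$, we have $e(H[U])\le\gamma nk$, and at least $(1-\delta/5)k$ colors of $R_0$ each belong to the lists of at least $a'|U|$ vertices of $U$.
\end{enumerate}
Then $G[W]\cup H$ has a proper coloring from the lists.
\end{lemma}

\begin{proof}
Observe that
\begin{equation}\label{bigU}
|U|>sD\quad\text{implies}\quad |U|\ge an/C_1\ \text{ and }\ k\le C_1\chi_0/a.
\end{equation}
While the uncolored set $U$ has more than $sD$ vertices, pick an unused color of $R_0$ that is allowed at $a'|U|$ or more of them. If $\gamma$ is small, then by \eqref{bigU} and Corollary \ref{cor:large} we can give this color to at least $(1-\delta/4)s$ vertices. This happens at most $\chi_0/(1-\delta/4)<(1-\delta/5)k$ times, so by (ii) a suitable color always exists. Once $|U|\le sD$, apply Proposition \ref{prop:list}.
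\end{proof}

Given $G$, $k$ and another graph $F$ on $V$, define the \emph{$\eta$-core of $F$ over $G$} as follows. Start with the vertices of degree greater than $\eta k$ in $F\setminus G$. Then, for as long as possible, add a vertex with more than $\eta k$ $F$-neighbors in the current set.

\begin{proposition}\label{prop:core}
There is $\eta=\eta(\delta,p_0)\in(0,1/2)$ such that w.h.p.\ the following holds for every integer $k\ge(1+\delta)\chi_0$. If $\chi(F)\ge k$ and $X$ is the $\eta$-core of $F$ over $G$, then $\chi(F[X])\ge k$.
\end{proposition}

\begin{proof}
Let $a=\delta/40$, $a'=1/2$ and $\eta=\min\{a/C_1,\gamma\}$, with $\gamma$ from Lemma \ref{lem:ext}. Suppose that $F[X]$ is properly colored from a set of $k-1$ colors. Split this set into $R_0,R_1,R_2$ with $|R_1|=|R_2|=\lceil2ak\rceil$. Give each vertex of $W=V\setminus X$ the list of colors that do not appear on its $F$-neighbors in $X$, and let $H=(F\setminus G)[W]$.

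We have $\Delta(H)\le\eta k$, and each list misses at most $\eta k$ colors. This gives (i). For any nonempty $U\subseteq W$, at most $2\eta k$ colors are missing from more than half of its lists. Since $|R_0|-2\eta k\ge(1-6a)k-3\ge(1-\delta/5)k$, (ii) holds too. So the coloring extends to $F$, a contradiction.
\end{proof}

\subsection{Dense graphs}
In this subsection $p\ge p_1$ for a constant $p_1>0$, so that $\chi_0=\Theta(n/\log n)$. The core defined above may now be all of $V$, and we need a substitute.

\begin{lemma}\label{lem:nonnbr}
Fix $a>0$ and $r\ge1$. W.h.p.\ the following holds for every $U\subseteq V$ with $|U|\ge a\chi_0$ and every family of disjoint subsets of $V\setminus U$ of size at most $r$. For all but at most $a\chi_0$ members of the family, at least $\frac12(1-p)^r|U|$ vertices of $U$ have no $G$-neighbor in that member.
\end{lemma}

\begin{proof}
The members fail independently, each with probability $e^{-\Omega(\chi_0)}$. So more than $a\chi_0$ given members all fail with probability $e^{-\Omega(\chi_0^2)}$. There are at most $(n+2)^n=e^{o(\chi_0^2)}$ choices for these members and $U$.
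\end{proof}

\begin{lemma}\label{lem:denseext}
Fix $a\in(0,1)$ and $r,A\ge1$. W.h.p.\ the following holds for every graph $F$ on $V$ and every $X\subseteq V$. Let $H$ consist of the edges of $F\setminus G$ that are not inside $X$. Suppose that $e(H)\le Ak^2$ and that all vertices outside $X$ have $H$-degree at most $ak/C_1$. Consider a proper coloring of $F[X]$, and disjoint sets of colors $R_0,R_1,R_2$ such that:
\begin{enumerate}
\item[(a)] $|R_0|\ge(1-\delta/5+a)k$, and each color of $R_0$ is used at most $r$ times;
\item[(b)] for every $v\notin X$, at least $ak$ colors from each of $R_1$ and $R_2$ do not appear on the $F$-neighbors of $v$ in $X$.
\end{enumerate}
Then the coloring extends to $F$ using colors from $R_0\cup R_1\cup R_2$.
\end{lemma}

\begin{proof}
Use the same lists as in the proof of Proposition \ref{prop:core}. It suffices to check condition (ii) of Lemma \ref{lem:ext} with $a'=\frac13(1-p_0)^r$. Let $U\subseteq V\setminus X$ have size greater than $sD$. By \eqref{bigU}, $|U|=\Omega(n)$ and $k=O(\chi_0)=o(n)$. Hence $e(H)=o(nk)$, and only $o(k)$ color classes have more than $\frac16(1-p)^r|U|$ $H$-neighbors in $U$. By Lemma \ref{lem:nonnbr}, all but $a\chi_0+o(k)\le ak$ colors of $R_0$ are allowed at $a'|U|$ or more vertices of $U$.
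\end{proof}

We apply this twice. The first application finds an approximate witness in a small family, and the second turns it into an exact one.

\begin{proposition}\label{prop:approx}
Fix $\e\in(0,\delta/10)$ and $A\ge1$. There is a deterministic family $\cT$ of $e^{O(n)}$ nonempty graphs on subsets of $V$, each of minimum degree at least $(1-\e)k$, such that w.h.p.\ the following holds. If $\chi(F)\ge k$ and $e(F\setminus G)\le Ak^2$, then $e(T\setminus F)\le\e k^2$ for some $T\in\cT$.
\end{proposition}

\begin{proof}
Let $a=\e/9$, and let $X$ be the set of vertices of degree greater than $ak/C_1$ in $F\setminus G$. Then $|X|\le A'k$, where $A'=2AC_1/a$. We claim that $\chi(F[X])>(1-3a)k$.

Otherwise, color $F[X]$ from a set of $\lfloor(1-3a)k\rfloor$ colors. Let $R_0$ consist of those used at most $r=\lceil A'/a\rceil$ times, so that $|R_0|\ge(1-4a)k-1\ge(1-\delta/5+a)k$. Let $R_1$ and $R_2$ each consist of $\lceil ak\rceil$ new colors. Lemma \ref{lem:denseext} gives $\chi(F)\le(1-a)k+2<k$, a contradiction.

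Now take $\xi=a/A'^2$ in Lemma \ref{lem:template}. It gives a graph $T_0$ on $X$ with $e(T_0\setminus F)\le ak^2$ and $\chi(T_0)\ge(1-4a)k$. So $T_0$ has a nonempty subgraph of minimum degree at least $(1-\e)k$; let $T$ be the largest one. There are at most $2^nM^n$ choices for $X$ and $T_0$, and these determine $T$.
\end{proof}

\begin{proposition}\label{prop:exact}
There is $\kappa=\kappa(\delta,p_0)>0$ such that w.h.p.\ the following holds. Let $K\subseteq V$ satisfy $(1-\kappa)k\le|K|\le(1+\kappa)k$. Suppose that $\chi(F)\ge k$ and that at most $\kappa k^2$ edges of $F\setminus G$ are not inside $K$. Then $\chi(F[X])\ge k$ for some $X$ with $|X|\le9k/8$.
\end{proposition}

\begin{proof}
Let $a=\delta(1-p_0)/100$, and let $\kappa$ be sufficiently small in terms of $a$ and $C_1$. Let $H$ consist of the edges of $F\setminus G$ not inside $K$. Form $X$ by adding to $K$ the vertices of $H$-degree greater than $\sqrt\kappa\,k$, and the vertices with fewer than $\frac12(1-p)|K|$ $G$-non-neighbors in $K$. There are at most $2\sqrt\kappa\,k$ of the first kind. By Lemma \ref{lem:nonnbr}, at most $\kappa k$ vertices outside $K$ are of the second kind. So $|X|\le(1+4\sqrt\kappa)k\le9k/8$.

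Suppose that $F[X]$ is $(k-1)$-colorable. By splitting classes, take a proper coloring with exactly $\min\{|X|,k-1\}$ classes. At most $2(4\sqrt\kappa\,k+1)\le9\sqrt\kappa\,k$ vertices lie in classes of size two or more. Let $R$ be the set of colors whose class is a single vertex of $K$. Then $|R|\ge(1-10\sqrt\kappa)k$. For every $v\notin X$, the number of colors of $R$ that do not appear on its $F$-neighbors is at least
\[
\tfrac12(1-p)|K|-10\sqrt\kappa\,k\ge\tfrac13(1-p_0)k.
\]

Put each color of $R$ independently into $R_1$ or $R_2$ with probability $\delta/30$ each, and otherwise into $R_0$. As $k\gg\log n$, Chernoff's bound gives an outcome in which (b) holds and $|R_1\cup R_2|\le\delta k/10$. Then (a) holds with $r=1$. Lemma \ref{lem:denseext} yields a $(k-1)$-coloring of $F$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:tail} via localization}\label{sec:tail}

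Let $\cB$ be the event that $\chi(G)\ge k$ but every subgraph with at most $9k/8$ vertices is $(k-1)$-colorable.

\begin{proposition}\label{prop:B}
For large $n$, $\P(\cB)\le p^{k^2/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
The lower bound is Lemma \ref{lem:lower}. If $\chi(G)\ge k$, then $N\ge1$, or the event in Proposition \ref{prop:small} occurs, or $\cB$ occurs. The total probability is at most $\mu_k+o(\mu_k)+p^{k/2}p^{\binom k2}=(1+o(1))\mu_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
By \eqref{theta}, we can fix $\theta$ so that $k\ge(1+\delta/2)\chi_0'$. We apply Section \ref{sec:ext} at density $p'=(1+\theta)p$, with $\delta/2$ in place of $\delta$. Call a graph \emph{typical} if it has the properties from that section that are invoked below. Typical graphs have $\P_{p'}$-probability at least $1/2$. By Lemma \ref{lem:couple}, every event of $\P_p$-probability at least $e^{-q}$ contains a graph $F$ such that
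\begin{equation}\label{near}
e(F\setminus F')\le\frac{q+1}{\log(1+\theta)}\qquad\text{for some typical }F'.
\end{equation}
By passing to subsequences, it suffices to treat two cases.

\medskip\noindent
\textbf{Case 1.} $p\to0$.

Take $\eta$ from Proposition \ref{prop:core} and $\cE$ from Lemma \ref{lem:E}. It is enough to show that $\P(\cB\setminus\cE)<p^{k^2}$. If not, \eqref{near} gives $F\in\cB\setminus\cE$ and a typical $F'$ with $e(F\setminus F')=O(k^2\log(1/p))$. Let $X$ be the $\eta$-core of $F$ over $F'$.

The construction of $X$ starts from at most $x$ vertices, where we may take $x$ to be an integer of order $k\log(1/p)$. In particular $2x\le k/\sqrt p$ and $\eta kx\ge k^2$. If the construction ran for $x$ steps, it would produce a set of at most $2x$ vertices spanning at least $\eta kx$ edges, contrary to $F\notin\cE$. So $|X|\le k/\sqrt p$.

By Proposition \ref{prop:core}, $F[X]$ contains a $k$-critical graph, on $y$ vertices say. As $F\in\cB$, we have $y>9k/8$. This graph has at least $y(k-1)/2\ge\max\{0.55k^2,\eta ky/2\}$ edges, again contrary to $F\notin\cE$.

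\medskip\noindent
\textbf{Case 2.} $p\ge p_1>0$.

Suppose that $\P(\cB)>p^{k^2/2}$. Take $\kappa$ from Proposition \ref{prop:exact}. Choose a constant $A$ so that the bound in \eqref{near} is at most $Ak^2$ when $q=k^2\log(1/p)$. Finally, let $\e>0$ be small, and take $\cT$ from Proposition \ref{prop:approx}. Below, $\phi$ and $\phi'$ are positive constants, depending only on $\e,p_0,p_1$, that tend to $0$ with $\e$.

For $T\in\cT$, let $\cE_T$ be the event that $e(T\setminus G)\le\e k^2$. By \eqref{near} and Proposition \ref{prop:approx}, $\P(\cB\setminus\bigcup_T\cE_T)<p^{k^2}$. Since $n=o(k^2)$, some $T\in\cT$ satisfies
\begin{equation}\label{BT}
\P(\cB\cap\cE_T)\ge e^{-O(n)}p^{k^2/2}=p^{(1+o(1))k^2/2}.
\end{equation}
Let $K$ be the vertex set of $T$. Then $|K|\ge(1-\e)k$ and $e(T)\ge(1-\e)k|K|/2\ge k^2/4$. On $\cE_T$, at most $4\e\,e(T)$ edges of $T$ are absent. A union bound over the set of absent edges gives
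\begin{equation}\label{ET}
\P(\cE_T)\le\Big(\frac e{4\e}\Big)^{4\e\,e(T)}p^{(1-4\e)e(T)}\le p^{(1-\phi)k|K|/2}.
\end{equation}
Comparing \eqref{BT} and \eqref{ET}, we find for small $\e$ that
\[
(1-\kappa)k\le|K|\le(1+\kappa)k,\qquad\P(\cB\mid\cE_T)\ge e^{-\phi'k^2}.
\]

The event $\cE_T$ depends only on $G[K]$. Hence there is a graph $F_0$ on $K$ with $\P(\cB\mid G[K]=F_0)\ge e^{-\phi'k^2}$. Equivalently, with probability at least $e^{-\phi'k^2}$, replacing $G[K]$ by $F_0$ produces a member of $\cB$. Apply \eqref{near} to this event and make the replacement. For small $\e$, we obtain $F\in\cB$ and a typical $F'$ such that at most $\kappa k^2$ edges of $F\setminus F'$ are not inside $K$. By Proposition \ref{prop:exact}, $F$ has a subgraph with at most $9k/8$ vertices and chromatic number at least $k$. This contradicts $F\in\cB$.
\end{proof}

\section{Proofs of Theorems \ref{thm:structure} and \ref{thm:res}}\label{sec:last}

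\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Lemma \ref{lem:lower} and Theorem \ref{thm:tail}, $\P(N=1\mid\chi(G)\ge k)\to1$. If $k<n$, then Theorem \ref{thm:tail} for $k+1$ and the bound $\mu_{k+1}\le np^k\mu_k=o(\mu_k)$ show that conditionally $\chi(G)=k$ w.h.p. For $k=n$ this is trivial.

With respect to $\P$, the planted clique model has density $N/\mu_k$, and the conditional law has density $\mathbf 1\{\chi(G)\ge k\}/\P(\chi(G)\ge k)$. On $\{N=1\}$ their ratio is a constant tending to $1$, and this event has probability $1-o(1)$ under both laws. So the total variation distance tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
For the first part, take $\eta$ from Proposition \ref{prop:core}. Given $H$, let $k$ be the least integer with $k\ge\max\{(1+\delta)\chi_0,\Delta(H)/\eta\}$. The $\eta$-core of $G\cup H$ over $G$ is empty, so $\chi(G\cup H)\le k-1$. Thus $C=1/\eta$ works.

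For the second part, completing a fixed $k$-set to a clique w.h.p.\ takes $(1+o(1))(1-p)\binom k2$ edges. For the lower bound, let $F=G\cup H$ satisfy $\chi(F)\ge k$. We may assume $e(H)\le k^2$, and we distinguish the same two cases as before.

Suppose that $p\to0$. By \eqref{sparse}, every set of at most $5k/\eta$ vertices spans $o(k^2)$ edges of $G$, and hence fewer than $2k^2$ edges of $F$. The construction of the $\eta$-core $X$ starts from at most $2k/\eta$ vertices and gains more than $\eta k$ edges per step. So it stops within $\lceil2k/\eta\rceil$ steps, and $|X|\le5k/\eta$. By Proposition \ref{prop:core}, $\chi(F[X])\ge k$. Therefore $F[X]$ has at least $\binom k2$ edges, of which only $o(k^2)$ belong to $G$.

Suppose that $p\ge p_1$. Take $\cT$ from Proposition \ref{prop:approx}, with $A=1$ and a small $\e$. Every $T\in\cT$ has at least $(1-\e)^2k^2/2$ edges. By Chernoff's bound and $|\cT|=e^{o(k^2)}$, w.h.p.\ all of them satisfy $e(T\setminus G)\ge(1-\e)(1-p)e(T)$. For a member $T$ with $e(T\setminus F)\le\e k^2$, this gives
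\[
e(H)\ge(1-\e)^3(1-p)\frac{k^2}2-\e k^2.
\]
Letting $\e\to0$ completes the proof.
\end{proof}

\end{document}
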